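\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lw}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\Str}{\mathrm{Str}_L}
\newcommand{\Sym}{\mathrm{Sym}(\N)}
\newcommand{\cov}{\mathrm{cov}(\mathcal{N})}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\capa}{cap}
\newcommand{\defn}[1]{\textbf{#1}}

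\begin{document}

\title[Properly ergodic structures beyond countable fragments]{Properly ergodic structures\\ beyond countable fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Freer, Kruckman, and Patel characterized the countable theories of $\Lw$ that have a properly ergodic model, and showed that such a theory has continuum-many. We give a characterization for all theories of size less than $\cov$, and show that this bound is sharp. The continuum-many models can be taken random-free and with pairwise distinct almost-sure theories. For a countable theory, measure equivalence Borel reduces to $\Lw$-equivalence of its properly ergodic models, and this too is sharp. We also show that a random countable structure can be relabeled to be exchangeable if and only if it has trivial definable closure, and that every ergodic structure has the same full $\Lw$-theory as a random-free one.
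\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random countable structure is exchangeable if renaming its elements does not change its distribution. A line of work beginning with Petrov and Vershik \cite{PV} asks which classes of structures carry such a distribution. For an isomorphism class \cite{AFP16}, and for the models of a countable theory of $\Lw$ \cite{AFP17}, Ackerman, Freer, and Patel found that the only obstruction is nontrivial definable closure. Ackerman, Freer, Kruckman, and Patel \cite{AFKP} went on to decide when the distribution can be ergodic while giving probability $0$ to every isomorphism class.

Those results are proved within one countable fragment of $\Lw$ at a time. Here we strengthen the main theorem of \cite{AFKP} by working with the whole logic.

\subsection{Properly ergodic structures}
An \emph{ergodic structure} is an ergodic $\Sym$-invariant probability measure $\mu$ on the space of structures with domain $\N$. It is \emph{properly ergodic} if all isomorphism classes are null. The sentences of probability $1$ form a complete theory $\Th(\mu)$.

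For a countable set of sentences $\Sigma$, Theorem~6.7 of \cite{AFKP} shows three statements to be equivalent. The first is that $\Sigma$ has a properly ergodic model, and the second is that it has continuum-many. The third is that, in some countable fragment, $\Sigma$ has a model with trivial definable closure that is \emph{$\chi$-rooted} for some formula $\chi$ that it realizes. This means that the realizations of any one type containing $\chi$ have an element in common.

That theorem leaves two things open. Its continuum-many measures are obtained by rescaling, as in \cite{AFKwP}, and they all have the same theory (Corollary~\ref{cor:equiv} below). So it does not provide even two models that a sentence can tell apart. It also does not reach uncountable $\Sigma$, although $\Th(\mu)$ is uncountable and, for properly ergodic $\mu$, has no ordinary models \cite[Corollary~4.9]{AFKP}. Later work has taken other directions: stabilizers and actions of subgroups of $\Sym$ \cite{JJ}, quasi-invariant measures on an orbit \cite{CJP}, and forcing with invariant measures \cite{AFGMP}.

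\subsection{Beyond countable fragments}
Let $\cov$ be the least number of Lebesgue null sets that cover $[0,1]$. This cardinal is uncountable, and it equals $2^{\aleph_0}$ under Martin's axiom. Our main result, Theorem~\ref{thm:main}, says that the following are equivalent whenever $|\Sigma|<\cov$.
\begin{itemize}
\item $\Sigma$ has a properly ergodic model.
\item $\Sigma$ has continuum-many random-free properly ergodic models with pairwise distinct theories.
\item $\Sigma$ has a random model, with no symmetry assumed, in which each formula almost surely defines no new element over any finite set, but which has nontrivial group-theoretic definable closure with positive probability.
\end{itemize}
The equivalence fails for some $\Sigma$ of size $\cov$.

For countable $\Sigma$ the theorem says more. Rootedness can be weakened to the requirement that no type containing $\chi$ has infinitely many pairwise disjoint realizations. There is a criterion that mentions neither measures nor fragments. Moreover, measure equivalence on $2^\N$ Borel reduces to equality of theories among the properly ergodic models of $\Sigma$. It follows that these models cannot be classified by countable structures. We also replace the conclusion ``continuum-many countable models'' of \cite[Corollary~4.8]{AFKP} by a Borel reduction of equality of countable sets of reals to isomorphism. Both reductions are best possible.

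Two of our results have no restriction on cardinality. Theorem~\ref{thm:relabel} says that a random structure can be relabeled to be exchangeable exactly when it has trivial definable closure. This extends \cite{AFP17} to arbitrary theories. Theorem~\ref{thm:free} says that every ergodic structure has the same full theory as a random-free one. For a single countable fragment, this is \cite[Corollary~6.10]{AFKP}.

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. The examples in Section~\ref{sec:examples} show that our theorem is sharp, and that even an independence hypothesis does not extend it to all theories. Section~\ref{sec:free} obtains random-free representations from a Gaussian construction.

In Section~\ref{sec:sparse} we build a Borel structure in which types determine points. This refines the inverse limit constructions of \cite{PV,AFP16,AFP17,AFKP}; see \cite{BL} for related Henkin constructions. In Section~\ref{sec:relabel} we use a separation theorem of Mokobodzki to pass from single sentences to whole theories. Section~\ref{sec:main} assembles the main theorem.

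\section{Preliminaries}\label{sec:prelim}

\subsection{Random structures and infinitary logic}
Fix a countable relational language $L$, and let $\Str$ be the compact space of $L$-structures with domain $\N$. The group $\Sym$ acts on $\Str$ by relabeling. We write $\sat(A)$ for the union of the orbits that meet $A$, and $[k]$ for $\{0,\dots,k-1\}$.

Formulas of $\Lw$ are built using $\neg$, countable $\bigwedge$, and $\exists$. A \defn{fragment} contains the atomic formulas and is closed under subformulas, finite Boolean operations, quantifiers, and substitution of variables. If $\Delta$ is a set of formulas in the variables $\bar x$, the \defn{$\Delta$-type} of a tuple is the set of members of $\Delta$ that it satisfies, viewed as a point of $2^\Delta$. For a fragment $F$, the $F$-type uses all formulas of $F$ in the relevant variables.

A \defn{random structure} is a Borel probability measure $P$ on $\Str$, or a random variable with that law. We put $\Th(P)=\{\sigma\mid P(\sigma)=1\}$, and call $P$ a \defn{random model} of $\Sigma$ if $\Sigma\subseteq\Th(P)$. An \defn{ergodic structure} is an invariant $\mu$ for which every Borel set that is invariant up to null sets under each permutation has measure $0$ or $1$. Orbits are Borel, so an ergodic structure either concentrates on one orbit or is \defn{properly ergodic}, meaning that all orbits are null.

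Given a family $z=(z_A)$ indexed by the nonempty finite subsets of $\N$, and an injective $k$-tuple $\bar a$, let $z_{\bar a}=(z_{\{a_i\mid i\in I\}})_{\emptyset\ne I\subseteq[k]}$. We use the Aldous--Hoover--Kallenberg theorem \cite[Chapter~7]{Kal} in the following form.

\begin{theorem}[{\cite[Corollary~2.25, Theorems~2.27 and~2.28]{AFKP}}]\label{thm:AHK}
An invariant measure $\mu$ is ergodic if and only if the quantifier-free types of disjoint tuples are independent. In that case:
\begin{enumerate}[(a)]
\item For each countable fragment $F$, the $F$-types of disjoint tuples are independent.
\item There are Borel functions $f_k$ such that, for a family $\xi=(\xi_A)$ of independent uniform variables, the values $f_k(\xi_{\bar a})$ are almost surely the quantifier-free types of the injective tuples $\bar a$ in a structure with law $\mu$.
\end{enumerate}
\end{theorem}

In particular, the ergodic structures form a closed set of measures.

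\begin{theorem}[{\cite[Theorem~4.7]{AFKP}}]\label{thm:null}
If $\mu$ is properly ergodic, there are a countable fragment $F_0$ and a formula $\chi(\bar x)\in F_0$ such that an injective tuple satisfies $\chi$ with positive probability, but realizes each $F_0$-type containing $\chi$ with probability $0$.
\end{theorem}

\subsection{Trivial definable closure}

\begin{definition}
For a formula $\psi(\bar x,y)$, let $\delta_\psi$ be the sentence saying that, for some $\bar x$, exactly one $y$ outside $\bar x$ satisfies $\psi(\bar x,y)$.
\begin{itemize}
\item A structure has \defn{trivial $F$-dcl} if it satisfies $\neg\delta_\psi$ for all $\psi\in F$.
\item A random structure $P$ has \defn{trivial dcl} if $P(\delta_\psi)=0$ for all $\psi\in\Lw$.
\item A countable structure has \defn{trivial group-theoretic dcl} if the pointwise stabilizer of each finite set fixes no other element.
\end{itemize}
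\end{definition}

In the second clause the null set may depend on $\psi$. The first and third clauses also rule out nonempty finite definable sets and finite orbits outside the parameters, since one can add all but one of their elements to the parameters.

\begin{theorem}[{\cite[Theorem~1.1]{AFP16}, \cite[Theorem~1.1]{AFP17}}]\label{thm:AFP}
\leavevmode
\begin{enumerate}[(a)]
\item An orbit carries an invariant probability measure if and only if its members have trivial group-theoretic dcl.
\item Every invariant probability measure has trivial dcl.
\item If a sentence of a countable fragment $F$ has a model with trivial $F$-dcl, then it has an ergodic model.
\end{enumerate}
\end{theorem}

By (c), if $P$ has trivial dcl then each sentence of $\Th(P)$ has an ergodic model.

\subsection{Sampling and quantifier elimination}
A \defn{Borel structure} $\bbM$ has a standard Borel domain and Borel relations. If $\nu$ is an atomless probability measure on its domain, then $\mu_{\bbM,\nu}$ is the law of the structure induced on a $\nu$-i.i.d.\ sequence. It is ergodic by Theorem~\ref{thm:AHK}. We call measures of this form \defn{random-free}.

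A \defn{scheme} consists of the following: standard Borel spaces $Z_k$, with $Z_0$ a point; a Borel set $W_\varphi\subseteq Z_k$ for each atomic formula $\varphi(x_0,\dots,x_{k-1})$; and a Borel set $W^\exists\subseteq Z_k$ for each Borel $W\subseteq Z_{k+1}$. A random structure $M$ \defn{follows} the scheme if there are random variables $z_{\bar a}\in Z_k$, indexed by the injective $k$-tuples, such that for each atomic $\varphi$ and each Borel $W$, almost surely
\begin{align}
M\models\varphi(\bar a)&\iff z_{\bar a}\in W_\varphi,\label{eq:qe}\\
(\exists b\notin\bar a)\ z_{\bar ab}\in W&\iff z_{\bar a}\in W^\exists.\label{eq:ext}
\end{align}

\begin{lemma}\label{lem:qe}
Given a scheme, there are Borel sets $W_\varphi$ for all formulas $\varphi$ such that \eqref{eq:qe} holds almost surely in every random structure following the scheme. Hence all such random structures have the same complete theory.
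\end{lemma}
\begin{proof}
Induct on the rank of $\varphi$, which is unchanged by substitution of variables. Use complements for $\neg$ and intersections for $\bigwedge$. For $\exists y\,\varphi(\bar x,y)$, use $(W_\varphi)^\exists\cup\bigcup_iW_{\varphi(\bar x,x_i)}$. For a sentence, $W_\varphi$ is either empty or $Z_0$.
\end{proof}

Write $\nu\sim\nu'$ if $\nu$ and $\nu'$ have the same null sets. For random sets of reals, the next fact appears in work of Tsirelson \cite{Ts2}.

\begin{corollary}\label{cor:equiv}
If $\nu\sim\nu'$, then $\Th(\mu_{\bbM,\nu})=\Th(\mu_{\bbM,\nu'})$.
\end{corollary}
\begin{proof}
Let $z_{\bar a}$ be the tuple of points sampled at $\bar a$, and let $W^\exists=\{z\mid\nu(W_z)>0\}$, where $W_z$ is the section of $W$ over $z$. Both random structures follow this scheme.
\end{proof}

\subsection{Descriptive set theory}
We use the following results from \cite{Kec}. Disjoint invariant analytic subsets of $\Str$ are separated by an invariant Borel set (14.14), and every invariant Borel set is defined by a sentence (16.8). Analytic sets have universally measurable uniformizations (18.1). If $A$ is an analytic subset of a product, then $\{(y,\rho)\mid\rho(A_y)>0\}$ is analytic (29.26). The capacity of an analytic set is the supremum of the capacities of its compact subsets (30.13).

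We also use the reflection theorem (35.10). Suppose that $\Phi$ is a property of sets such that $\{y\mid\Phi(A_y)\}$ is coanalytic whenever $A$ is analytic. Then every analytic set with $\Phi$ is contained in a Borel set with $\Phi$.

Finally, in a standard probability space, a set of positive measure is never covered by fewer than $\cov$ null sets. Indeed, the normalized measure on such a set is an image of Lebesgue measure.

\section{Examples}\label{sec:examples}

Unary predicates $R_0,R_1,\dots$ give each element a \emph{label} in $2^\N$. For Borel $B\subseteq2^\N$, the statement ``no label lies in $B$'' is a sentence of $\Lw$. Our first example, from \cite[Examples~3.2 and~3.3]{AFKP}, will turn out to be the simplest theory with a properly ergodic model.

\begin{example}[The kaleidoscope random predicate]\label{ex:kal}
Let $\Sigma$ say that distinct elements have distinct labels. Its ergodic models are given by i.i.d.\ labels from an atomless measure $\nu$, and all are properly ergodic. By Corollary~\ref{cor:equiv} and the sentences above, two of them have the same theory exactly when the label distributions are equivalent. Two countable models are isomorphic exactly when they have the same set of labels.
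\end{example}

\begin{example}[A theory of size $\cov$]\label{ex:cov}
Cover $2^\N$ by Borel null sets $N_\alpha$, for $\alpha<\cov$. Let $\Sigma$ say that two distinct elements share a label and that, for each $\alpha$, no label lies in $N_\alpha$. In an ergodic model the labels would be i.i.d.\ from a measure with an atom, and the atom would lie in some $N_\alpha$. So there is no ergodic model.

Now choose $r\in2^\N$ uniformly. Independently give each element the label $r$ with probability $1/2$, and a fresh uniform label otherwise. This is a random model of $\Sigma$. It is invariant, so it has trivial dcl. The elements with fresh labels are fixed by all automorphisms, so it almost surely has nontrivial group-theoretic dcl.
\end{example}

In Example~\ref{ex:cov}, the types of disjoint tuples are visibly dependent. Tsirelson \cite{Ts1} characterized unordered i.i.d.\ samples of reals by an independence condition, so one might hope that such dependence is the only further obstruction. To make this precise, fix a random structure and a countable fragment $F$. Let $m_k^F$ be a probability measure on $F$-types whose Borel null sets are those that almost surely contain the type of no injective $k$-tuple. Say that \emph{types are independent} if, for all $F$ and all disjoint injective tuples of lengths $k$ and $l$, the joint law of their $F$-types is absolutely continuous with respect to $m_k^F\otimes m_l^F$. Ergodic structures have this property by Theorem~\ref{thm:AHK}.

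\begin{example}[Independence does not suffice]\label{ex:indep}
We construct a random structure $P$ with a complete theory, trivial dcl, independent types, and distinct labels (so that every type has a root), such that $\Th(P)$ has no ergodic model.

A \emph{diagram} on a finite set assigns a label to each element, a color in $\N$ to each unordered pair, and to each subset $B$ of size $s\ge2$ a set $S(B)$ of fewer than $s$ binary words of length $s^3$. Diagrams can be coded in a countable relational language. The \emph{$s$-prefix} of an element is the first $s^3$ bits of its label. A set $B$ of size $s\ge2$ is \emph{spread} if its elements have distinct $s$-prefixes. An element $y\notin B$ is a \emph{neighbor} of $B$ if $\{y,b\}$ has color at most $s$ for all $b\in B$. A diagram is \emph{legal} if, for each spread $B$, the set $S(B)$ contains the $|B|$-prefix of every neighbor of $B$. Thus, in a legal diagram,
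\begin{equation}\label{eq:legal}
\text{no spread set of size $s$ consists of neighbors of another such set.}
\end{equation}

Legal diagrams on $A_1$ and $A_2$ that agree on $E=A_1\cap A_2$ can be amalgamated. Give each new pair the color $|A_1\cup A_2|$, which is too large to play a part in the definition of neighbor. The requirements on subsets of $A_1$ or of $A_2$ then remain true. Let $B$ be a new set, of size $s$. All its neighbors lie in $E$. If $B$ is not spread, put $S(B)=\emptyset$. If it is spread, let $S(B)$ be the set of $s$-prefixes of its neighbors. There are fewer than $s$ of these. Otherwise $s$ neighbors would form a spread set $B'\subseteq E$, each $b\in B$ would be a neighbor of $B'$ in $A_1$ or in $A_2$, and $S(B')$ would contain $s$ words.

A \emph{request} is a finite set $E\subseteq\N$ together with colors and values of $S$ for the subsets of $E\cup\{*\}$ that contain a new point $*$. Fix a distribution of full support on the countable set of requests. At step $n$, independently choose a request and a label for $n$ from the uniform measure $\lambda$. If $E\subseteq[n]$ and the request, with $*=n$, gives a legal diagram on $E\cup\{n\}$, amalgamate this with the diagram on $[n]$. Otherwise amalgamate $\{n\}$ with $[n]$ over $\emptyset$. Let $P$ be the law of the result.

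Let $Z_k$ be the space of legal diagrams on $[k]$, with the measure $m_k$ given by $\lambda$ on labels and counting measure on the remaining data. Let $z_{\bar a}$ be the diagram on $\bar a$. Let $W^\exists$ consist of the diagrams whose one-point extensions in $W$ have positive measure. If $z_{\bar a}\in W^\exists$, then each step after $\max\bar a$ independently produces $b$ with $z_{\bar ab}\in W$, with probability bounded away from $0$. So there are infinitely many such $b$. The labels are i.i.d., so the law of $z_{\bar ab}$ is absolutely continuous with respect to $m_{k+1}$. By Fubini's theorem, there is almost surely no such $b$ when $z_{\bar a}\notin W^\exists$.

Lemma~\ref{lem:qe} now shows that $\Th(P)$ is complete, that $P$ has trivial dcl, and that $F$-types are almost surely Borel functions of diagrams. By induction on $k$, every set of positive $m_k$-measure is realized. The diagrams on two disjoint tuples have a joint law that is absolutely continuous with respect to $m_k\otimes m_l$. Hence types are independent.

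Suppose that $\mu$ is an ergodic model of $\Th(P)$. By Theorem~\ref{thm:free} below, we may assume that $\mu=\mu_{\bbM,\nu}$. Labels almost surely avoid each $\lambda$-null set, so the law of a label has a density. Choose $K$ so that the set $G$ of points whose label has density at most $K$ has positive measure. Then choose $C$ so that the pairs in $G^2$ of color at most $C$ have measure $p>0$. Sample two independent $s$-tuples, where $s\ge\max(C,2)$. By two applications of Jensen's inequality, with probability at least $p^{s^2}$ they lie in $G$ and all pairs between them have color at most $C$. The probability that they lie in $G$ and are not both spread is at most $s^2K2^{-s^3}$. For large $s$, this contradicts \eqref{eq:legal}.
\end{example}

\section{Random-free representations}\label{sec:free}

In Theorem~\ref{thm:AHK}(b), every finite set has its own source of randomness. By Lemma~\ref{lem:qe}, the theory depends only on the null sets of these sources. We show that the same null sets can be produced using randomness at points alone.

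\begin{theorem}\label{thm:free}
For every ergodic structure $\mu$ there is a random-free ergodic structure $\mu'$ with $\Th(\mu')=\Th(\mu)$.
\end{theorem}
\begin{proof}
After a change of variables, the functions $f_k$ of Theorem~\ref{thm:AHK} represent $\mu$ when $\xi$ is a family of independent standard Gaussians. For any family of reals $z=(z_A)$, define $M(z)\in\Str$ as follows. Given a relation symbol $R$ and a tuple $\bar c$, let $\bar a$ list the $k$ distinct entries of $\bar c$ in order of first appearance, and let $f_k(z_{\bar a})$ decide $R(\bar c)$. Then $M(\xi)$ has law $\mu$.

Let $Z_k=\R^{2^k-1}$ be the space in which $z_{\bar a}$ lies, so that $Z_{k+1}=Z_k\times\R^{2^k}$. For atomic $\varphi$, there is a Borel set $W_\varphi$ for which \eqref{eq:qe} holds in every $M(z)$. Let $W^\exists$ be the set of points over which the section of $W$ has positive Lebesgue measure. Given $\xi_{\bar a}$, the new coordinates of $\xi_{\bar ab}$ are i.i.d.\ standard Gaussian vectors as $b$ varies. So $M(\xi)$ follows this scheme.

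Let $\gamma$ be the law on $\R^\N$ of a sequence of independent standard Gaussians. Sample $u_0,u_1,\dots$ independently from $\gamma$, and put
\[
\eta_A=\sum_{j\in\N}2^{-j}\prod_{i\in A}u_i(j).
\]
The series almost surely converges absolutely; where it does not, put $\eta_A=0$. Since $\eta_{\bar a}$ is a fixed Borel function of $(u_{a_0},\dots,u_{a_{k-1}})$, the rule defining $M(\eta)$ defines a Borel structure $\bbM$ on $\R^\N$, and $M(\eta)$ has law $\mu'=\mu_{\bbM,\gamma}$.

It remains to check \eqref{eq:ext} for $\eta$. Condition on $u_{a_0},\dots,u_{a_{k-1}}$. For $I\subseteq[k]$, define $v_I\in\ell^2$ by $v_I(j)=2^{-j}\prod_{i\in I}u_{a_i}(j)$. For $b\notin\bar a$, the new coordinates of $\eta_{\bar ab}$ are
\[
\Bigl(\sum_jv_I(j)\,u_b(j)\Bigr)_{I\subseteq[k]}.
\]
As $b$ varies, these are i.i.d.\ Gaussian vectors whose covariance is the Gram matrix of the $v_I$.

The determinant of $\bigl(\prod_{i\in I}u_{a_i}(j)\bigr)_{I\subseteq[k],\,j<2^k}$ is a polynomial in the $u_{a_i}(j)$. It is not the zero polynomial: if the vectors $(u_{a_i}(j))_{i<k}$ run through the indicators of the sets $J\subseteq[k]$, we obtain the unitriangular matrix $(1_{I\subseteq J})$. So the $v_I$ are almost surely linearly independent, and the Gaussian law above is equivalent to Lebesgue measure. This gives \eqref{eq:ext}, and Lemma~\ref{lem:qe} gives $\Th(\mu')=\Th(\mu)$.
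\end{proof}

Each orbit is defined by a sentence, so $\mu'$ is properly ergodic whenever $\mu$ is.

\section{Sparse formulas}\label{sec:sparse}

\begin{definition}\label{def:sparse}
Let $\Delta$ be a set of formulas in $\bar x=(x_0,\dots,x_{n-1})$, where $n\ge1$. A formula $\chi(\bar x)$ is \defn{$\Delta$-sparse} in $M$ if some injective tuple satisfies $\chi$, and no such tuple shares its $\Delta$-type with infinitely many pairwise disjoint injective tuples. We define \defn{$F$-sparse} in the same way using $F$-types.
\end{definition}

If $M$ is $\chi$-rooted and realizes $\chi$, then $\chi$ is sparse in $M$. The converse fails, for instance when each label in a countable dense subset of $2^\N$ occurs exactly twice.

\begin{lemma}\label{lem:sparse}
Let $\mu$ be properly ergodic, let $F_0$ and $\chi(\bar x)$ be as in Theorem~\ref{thm:null}, and let $\Delta$ be the set of formulas of $F_0$ in $\bar x$. Then $\chi$ is $\Delta$-sparse almost surely.
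\end{lemma}
\begin{proof}
By ergodicity, some injective tuple almost surely satisfies $\chi$. The $\Delta$-types of disjoint tuples are independent, and those containing $\chi$ are null. So almost surely no injective tuple satisfying $\chi$ has the same $\Delta$-type as a tuple disjoint from it.
\end{proof}

For the rest of this section, $F$ is a countable fragment and $M$ is a structure with trivial $F$-dcl. A \defn{condition} on a finite set $U$ of variables is a nonempty set $C$ of injections $U\to M$ that is defined by a formula of $F$. For a tuple $\bar v$ from $U$, we say that $C$ \defn{forces} $\psi(\bar v)$ if $M\models\psi(e(\bar v))$ for all $e\in C$. A condition on a set $U'\supseteq U$ \defn{refines} $C$ if its members restrict to members of $C$.

\begin{lemma}\label{lem:dup}
Let $C$ be a condition on $U$.
\begin{enumerate}[(a)]
\item If $e\in C$ and $u\in U$, then infinitely many members of $C$ agree with $e$ off $u$.
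\item The injections $e\colon U\times2\to M$ such that $u\mapsto e(u,\epsilon(u))$ lies in $C$ for every $\epsilon\colon U\to2$ form a condition.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The possible values at $u$ form a nonempty set that is $F$-definable over the other values of $e$ and disjoint from them. So it is infinite.

(b) The set is $F$-definable. To see that it is nonempty, double the variables one at a time. To double $u$ in a condition, add a variable $u'$, and take the injections that lie in the condition both when $u'$ is dropped and when $u'$ is used in place of $u$. There are such injections by (a).
\end{proof}

Let $X=\N\times2^\N$ and $X_j=\{j\}\times2^\N$. We write $\bbM|D$ for the substructure of $\bbM$ on $D$.

\begin{theorem}\label{thm:borel}
Suppose that $\Delta\subseteq F$ and that $\chi(x_0,\dots,x_{n-1})\in F$ is $\Delta$-sparse in $M$. Then there are a Borel structure $\bbM$ on $X$, a Borel map $\tau\colon X^n\to2^\Delta$, and a nonempty $I\subseteq[n]$ with the following properties, where $X^*=X_0\times\dots\times X_{n-1}$.
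\begin{enumerate}[(a)]
\item For every dense $D\subseteq X$, the structure $\bbM|D$ satisfies the same sentences of $F$ as $M$, and each $\bar a\in D^n$ has $\Delta$-type $\tau(\bar a)$ in it.
\item On $X^*$, the map $\tau$ is continuous and depends only on the coordinates in $I$.
\item If $\bar a\in X^*$ and $\bar c\in X^n$ satisfy $\tau(\bar a)=\tau(\bar c)$, then $a_i$ is an entry of $\bar c$ for each $i\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1: The initial condition.}
Consider the refinements of the condition ``$\bar x$ is injective and satisfies $\chi$''. Call $i<n$ \emph{idle} in such a refinement if any two of its members that differ only at $x_i$ give $\bar x$ the same $\Delta$-type. An idle index stays idle under further refinement. Choose a refinement $C_0$, on variables $x_0,\dots,x_{d-1}$, with as many idle indices as possible. Let $I$ be the set of the other indices below $n$. Then no refinement of $C_0$ makes an element of $I$ idle.

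The set $I$ is nonempty. Otherwise we could use Lemma~\ref{lem:dup}(a) to move a realization of $\bar x$ off any finite set, one entry at a time, without changing its $\Delta$-type. This would contradict sparseness.

\medskip\noindent\textbf{Claim.} Let $C$ be a condition that refines $C_0$ once distinct variables $v_0,\dots,v_{d-1}$ are identified with $x_0,\dots,x_{d-1}$. Let $i\in I$, and let $\bar w$ be an $n$-tuple of variables of $C$ that omits $v_i$. Then some condition $C'\subseteq C$ forces $\psi(v_0,\dots,v_{n-1})\leftrightarrow\neg\psi(\bar w)$ for some $\psi\in\Delta$.

\medskip\noindent If not, every member of $C$ gives $(v_0,\dots,v_{n-1})$ and $\bar w$ the same $\Delta$-type. Changing the value at $v_i$ does not affect $\bar w$, so $i$ is idle in $C$. This contradiction proves the claim.

\medskip\noindent\emph{Part 2: The sequence of conditions.}
We build conditions $C_k$ whose variables are pairwise disjoint basic clopen subsets of $X$, called the \emph{cells of level $k$}. At level $0$, identify $x_j$ with the cell $X_j$. List the formulas of $F$, each with a tuple of variables that includes its free variables, as $\psi_0,\psi_1,\dots$, with every entry repeated infinitely often. We obtain $C_{k+1}$ from $C_k$ in three steps.

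\emph{Step 1: Splitting.} Replace each cell by its two halves, and take the condition given by Lemma~\ref{lem:dup}(b).

\emph{Step 2: Separating.} Apply the claim successively to every $i\in I$, every choice of current cells $v_j\subseteq X_j$ for $j<d$, and every $n$-tuple $\bar w$ of current cells omitting $v_i$. Its hypothesis holds by induction, because of Step~1.

\emph{Step 3: Deciding.} Pick a member $e$ of the current condition. For each tuple $\bar v$ of cells from Step~1 of the right length, add to the condition whichever of $\psi_k(\bar v)$ and $\neg\psi_k(\bar v)$ is true of $e$. If $\psi_k$ is a conjunction that is false of $e(\bar v)$, also add the negation of a false conjunct. If $\psi_k$ is $\exists y\,\rho$ and is true of $e(\bar v)$, choose a witness $b\in M$. If $b$ is not yet a value of $e$, make the first unused $X_j$ a cell, and let $e$ send it to $b$. Then add $\rho(\bar v,w)$, where $w$ is the cell with value $b$. Finally, make the next unused $X_j$ a cell, with any new value. The injections satisfying all these requirements include $e$, and they form $C_{k+1}$.

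\medskip\noindent\emph{Part 3: The Borel structure.}
Call $k$ \emph{adequate} for a tuple $\bar a$ from $X$ if its entries lie in cells of level $k$, with distinct entries in distinct cells. All large $k$ are adequate. Write $\Vdash\psi(\bar a)$ if, for some adequate $k$, the condition $C_k$ forces $\psi$ on the tuple of cells containing $\bar a$. By Step~1, the same then holds for all larger $k$. By Step~3, exactly one of $\Vdash\psi(\bar a)$ and $\Vdash\neg\psi(\bar a)$ holds.

Among the tuples with a given pattern of equalities, each of these two alternatives defines an open set. We may therefore define a Borel structure $\bbM$ by letting $R(\bar a)$ hold when $\Vdash R(\bar a)$. Likewise $\tau(\bar a)=\{\psi\in\Delta\mid\ \Vdash\psi(\bar a)\}$ is Borel, and it is continuous on $X^*$.

Let $D$ be dense. We show by induction on $\psi\in F$ that, for $\bar a$ from $D$,
\[
\bbM|D\models\psi(\bar a)\iff\ \Vdash\psi(\bar a).
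\]
The atomic case and negation are immediate. A forced conjunction has all its conjuncts forced, and otherwise Step~3 forces the negation of one conjunct. If $\Vdash\rho(\bar a,b)$, then $\Vdash\exists y\,\rho(\bar a,y)$. Conversely, suppose that $\Vdash\exists y\,\rho(\bar a,y)$. By Step~3, some $C_k$ with $k$ adequate forces $\rho(\bar v,w)$, where $\bar v$ is the tuple of cells of $\bar a$. If $w$ is the cell of $a_i$, then $\Vdash\rho(\bar a,a_i)$. If $w$ is not in $\bar v$, then $\Vdash\rho(\bar a,b)$ for any $b\in D\cap w$. This completes the induction. A sentence is forced exactly when it holds in $M$, so (a) follows.

For (b), let $\bar a,\bar a'\in X^*$ differ only at an index $i\notin I$. Extend both by the same points of $X_n,\dots,X_{d-1}$. For large $k$, each $e\in C_k$ yields two members of $C_0$, from the cells of the two extended tuples, that differ only at $x_i$. Since $i$ is idle, $e$ gives the cells of $\bar a$ and of $\bar a'$ the same $\Delta$-type. Hence $\tau(\bar a)=\tau(\bar a')$. Changing one coordinate at a time gives (b).

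For (c), suppose that $i\in I$ and that $a_i$ is not an entry of $\bar c$. At all large levels, the cell of $a_i$ contains no entry of $\bar c$. Step~2 then gives $\tau(\bar a)\ne\tau(\bar c)$.
\end{proof}

\section{Relabeling random structures}\label{sec:relabel}

A \defn{mixture} of a set $H$ of probability measures is a measure $\int\rho\,d\pi(\rho)$, where $\pi$ is a probability measure concentrated on $H$. We write $\rho(f)$ for $\int f\,d\rho$. The following separation result is due in essence to Mokobodzki (see \cite{Tal}). We include a proof of the form that we need.

\begin{lemma}\label{lem:moko}
Let $H$ be an analytic set of probability measures on a compact metrizable space $Y$. If a probability measure $P$ is singular to every mixture of $H$, then there is a Borel set $B$ with $P(B)=1$ and $\rho(B)=0$ for all $\rho\in H$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$. For a set $A$ of probability measures on $Y$, call a Borel function $f\colon Y\to[0,1]$ \emph{admissible} if $\rho(f)\ge1-\delta$ for all $\rho\in A$. Let $\capa(A)$ be the infimum of $P(f)$ over admissible $f$. This function is monotone. We check the other two axioms of a capacity.

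Let $A_0\subseteq A_1\subseteq\cdots$, and let $f_k$ be admissible for $A_k$ with $P(f_k)\le\capa(A_k)+2^{-k}$. By weak compactness in $L^2(P)$ and Mazur's lemma, there are convex combinations $g_k$ of $\{f_l\mid l\ge k\}$ that converge $P$-almost everywhere. By Fatou's lemma, $g=\limsup g_k$ is admissible for $\bigcup A_k$. Also $P(g)\le\sup_k\capa(A_k)$. So $\capa$ is continuous along increasing unions.

Let $f$ be admissible for $A$, and let $0<\epsilon<1$. By outer regularity of $P$, there is a lower semicontinuous $g$ with $(1-\epsilon)f+\epsilon\le g\le1$ and $P(g)\le P(f)+2\epsilon$. The set $\{\rho\mid\rho(g)>1-\delta\}$ is an open neighborhood of $A$ on which $\capa$ is at most $P(f)+2\epsilon$. So $\capa$ is a capacity.

Now let $K\subseteq H$ be compact. The mixtures of $K$ form a compact convex set $K'$, all of whose members are singular to $P$. By the minimax theorem, with $f$ ranging over continuous functions $Y\to[0,1]$,
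\[
\inf_f\max_{\rho\in K'}\bigl(P(f)+\rho(1-f)\bigr)=\max_{\rho\in K'}\inf_f\bigl(P(f)+\rho(1-f)\bigr)=0.
\]
Hence $\capa(K)=0$, and so $\capa(H)=0$ by capacitability. Taking $\delta=2^{-k}$, we obtain $f_k$ with $P(f_k)\le2^{-k}$ and $\rho(1-f_k)\le2^{-k}$ for all $\rho\in H$. Let $B=\{y\mid f_k(y)\to0\}$.
\end{proof}

For finite measures $P$ and $Q$ on $\Str$, write $P\approx Q$ if they are the images of a single measure on $\Str\times\Sym$ under the maps $(M,g)\mapsto M$ and $(M,g)\mapsto g(M)$. For probability measures, this says that a sample from $P$ can be \defn{relabeled}, by a random permutation depending on it, so as to have law $Q$. The relation $\approx$ is symmetric, is preserved by countable sums of finite total mass, and implies that $P(\sigma)=Q(\sigma)$ for all sentences $\sigma$.

\begin{proposition}\label{prop:dual}
Let $P$ be a random structure and $\cE$ an analytic set of random structures. Suppose that each sentence of $\Th(P)$ has positive probability under some member of $\cE$. Then there are a mixture $Q$ of $\cE$ and nonzero measures $P'\le P$ and $Q'\le Q$ with $P'\approx Q'$.
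\end{proposition}
\begin{proof}
Let $\mathcal C$ be the set of probability measures on $\Str\times\Sym$ whose first marginal is in $\cE$. Let $H$ be the set of their images under $(M,g)\mapsto g(M)$. Both sets are analytic.

Suppose that $P$ is singular to every mixture of $H$, and take $B$ as in Lemma~\ref{lem:moko}. Let $\Phi(A)$ say that $\rho(\sat(A))=0$ for all $\rho\in\cE$. Then $\Phi(B)$ holds. Otherwise, for some $\rho\in\cE$, a measurable choice of permutations carrying the members of $\sat(B)$ into $B$ would turn $\rho$ into a member of $H$ that gives $B$ positive measure.

The reflection theorem applies to $\Phi$, and $\Phi(A)$ implies $\Phi(\sat(A))$. So there are Borel sets $B_0=B,B_1,\dots$ satisfying $\Phi$, with $\sat(B_k)\subseteq B_{k+1}$. Their union is an invariant Borel set. It is defined by a sentence of $\Th(P)$, and it is null for every member of $\cE$. This contradicts the hypothesis.

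So some mixture $R$ of $H$ is not singular to $P$. Lift the mixing measure to $\mathcal C$ by a measurable section, and let $\Pi$ be the corresponding mixture of $\mathcal C$. The first marginal $Q$ of $\Pi$ is a mixture of $\cE$, and the image of $\Pi$ under $(M,g)\mapsto g(M)$ is $R$. Let $P'=\min(P,R)$, which is nonzero, and let $h=dP'/dR\le1$. Weighting $\Pi$ by $h(g(M))$ gives a measure with first marginal $Q'\le Q$ and with image $P'$.
\end{proof}

Coupling statements like the next one are known in several settings; compare \cite{LM,Ts2,Jaf}.

\begin{lemma}\label{lem:couple}
If $P(\sigma)=Q(\sigma)$ for all sentences $\sigma$, then $P\approx Q$.
\end{lemma}
\begin{proof}
Successively remove pieces $P_k\approx Q_k$ from what remains of $P$ and $Q$, each time taking at least half the supremum of the possible masses. These masses tend to $0$, so no nonzero pair of pieces can be removed from the final remainders. The remainders agree on all sentences. If they were nonzero, we could normalize them and apply Proposition~\ref{prop:dual}, with $\cE$ a singleton, to find such a pair. So they are zero, and $P=\sum P_k\approx\sum Q_k=Q$.
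\end{proof}

With Theorem~\ref{thm:free}, this shows that a sample from any ergodic structure can be relabeled to be an i.i.d.\ sample from a Borel structure.

\begin{theorem}\label{thm:relabel}
A random structure $P$ satisfies $P\approx\mu$ for some invariant probability measure $\mu$ if and only if $P$ has trivial dcl. Hence an arbitrary set of sentences admits an invariant measure if and only if it has a random model with trivial dcl.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thm:AFP}(b). For sufficiency, call a finite measure \emph{good} if it agrees on all sentences with some finite invariant measure. We claim that every nonzero $P_0\le P$ dominates a nonzero good measure.

After normalization, $P_0$ has trivial dcl, so each sentence of its theory has an ergodic model. Apply Proposition~\ref{prop:dual} with $\cE$ the set of ergodic structures. We obtain a nonzero $P'\le P_0$ with $P'\approx hQ$, where $Q$ is invariant and $0\le h\le1$. Let $\bar h$ be the conditional expectation of $h$ under $Q$, given the $\sigma$-algebra of invariant Borel sets. Then $\bar hQ$ is invariant and agrees with $hQ$ on sentences. So $P'$ is good, which proves the claim.

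By exhaustion, as in Lemma~\ref{lem:couple}, $P$ is a countable sum of good measures. So it is good, and Lemma~\ref{lem:couple} finishes the proof.
\end{proof}

By Example~\ref{ex:indep}, $\mu$ cannot always be taken ergodic, even when $\Th(P)$ is complete. For fewer than $\cov$ sentences, however, we have the following compactness principle.

\begin{corollary}\label{cor:compact}
Let $P$ be a random model of $\Sigma$, where $|\Sigma|<\cov$, and let $\cE$ be an analytic set of ergodic structures. If each sentence of $\Th(P)$ has a model in $\cE$, then $\Sigma$ has a model in $\cE$.
\end{corollary}
\begin{proof}
Take $Q=\int\rho\,d\pi(\rho)$, $P'$, and $Q'=hQ$ as in Proposition~\ref{prop:dual}. The set $A=\{\rho\in\cE\mid\rho(h)>0\}$ has positive $\pi$-measure. For $\sigma\in\Sigma$ we have $Q'(\neg\sigma)=P'(\neg\sigma)=0$, so $\{\rho\in A\mid\rho(\neg\sigma)=1\}$ is $\pi$-null. These null sets do not cover $A$. Any $\rho\in A$ outside them is a model of $\Sigma$, by ergodicity.
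\end{proof}

\section{Constructing properly ergodic structures}\label{sec:main}

To obtain many theories from Corollary~\ref{cor:compact}, we need an invariant of measure classes whose value we can prescribe. The one we use is reminiscent of the ratio set in ergodic theory. Let $\langle w\rangle\subseteq2^\N$ be the cylinder of a finite word $w$. For a probability measure $m$ on $2^\N$ and $x$ in its support, put
\[
q_m(x)=\liminf_k\frac{m\langle x|(k+1)\rangle}{m\langle x|k\rangle},
\qquad
\Lambda(m)=\bigl\{t\in(0,\tfrac12)\bigm|m(\{q_m=t\})>0\bigr\}.
\]
The set $\Lambda(m)$ is countable, and for fixed $t$ the condition $t\in\Lambda(m)$ is Borel in $m$. At an atom we have $q_m=1$, so $\Lambda(m)$ is empty when $m$ is purely atomic.

\begin{lemma}\label{lem:ratio}
\leavevmode
\begin{enumerate}[(a)]
\item If $m\ll m'$, then $\Lambda(m)\subseteq\Lambda(m')$.
\item Let $\tau$ be a continuous injection from a nonempty finite product of Cantor spaces into $2^\N$, and let $t\in(0,\frac12)$. There are atomless probability measures $\nu_i$ on the factors such that $t\in\Lambda(\tau_*\bigotimes_i\nu_i)$.
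\end{enumerate}
\end{lemma}
\begin{proof}
(a) By martingale convergence, $m\langle x|k\rangle/m'\langle x|k\rangle$ has a finite positive limit for $m$-almost all $x$. Hence $q_m=q_{m'}$ holds $m$-almost everywhere.

(b) We build in each factor a finite family of disjoint nonempty clopen sets, with weights summing to $1$. A \emph{box} is a product of one set from each family. To each box we assign a cylinder containing its image, so that these cylinders are pairwise disjoint. Start with the whole spaces, and treat the factors cyclically.

At each step, choose two points in each set of the current factor, and one point in each set of the other factors. Replace the sets by clopen neighborhoods of these points inside them, with diameters tending to $0$ as the construction proceeds. Where two points were chosen, divide the weight in the proportions $t$ and $1-t$. Each old box now contains two new ones. Since $\tau$ is continuous and injective, small enough neighborhoods let us assign disjoint cylinders to the new boxes, inside the cylinder of the old one.

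The weights define atomless measures $\nu_i$. Let $m=\tau_*\bigotimes_i\nu_i$. Between the cylinder of a box and those of its two successors, the mass of $m$ divides at exactly one node, in the proportions $t$ and $1-t$. So every quotient in the definition of $q_m$ is $1$, $t$, or $1-t$, and almost surely $t$ occurs infinitely often. Thus $q_m=t$ almost everywhere.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a set of sentences of $\Lw$ with $|\Sigma|<\cov$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Sigma$ has a properly ergodic model.
\item $\Sigma$ has continuum-many random-free properly ergodic models with pairwise distinct theories.
\item $\Sigma$ has a random model that has trivial dcl and that, with positive probability, has nontrivial group-theoretic dcl.
\end{enumerate}
If $\Sigma$ is countable, these are also equivalent to each of the following:
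\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item There are a countable fragment $F\supseteq\Sigma$, a model $M\models\Sigma$ with trivial $F$-dcl, and a formula of $F$ that is $F$-sparse in $M$.
\item There are a Borel structure $\bbM$ on a Polish space without isolated points, and a nonempty open set $V$, with the following property. For all countable dense sets $D$ and $D'$, we have $\bbM|D\models\Sigma$, and every isomorphism $\bbM|D\to\bbM|D'$ fixes $D\cap V$ pointwise.
\item There is a Borel map $\nu\mapsto\mu_\nu$ from the atomless probability measures on $2^\N$ to the random-free properly ergodic models of $\Sigma$ such that $\Th(\mu_\nu)=\Th(\mu_{\nu'})$ if and only if $\nu\sim\nu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\to(1)$ and $(6)\to(1)$ are immediate.

\medskip\noindent$(1)\to(3)$: A properly ergodic model has trivial dcl by Theorem~\ref{thm:AFP}(b), and almost surely has a sparse formula by Lemma~\ref{lem:sparse}. In a structure with trivial group-theoretic dcl, automorphisms move any injective tuple off any finite set, one entry at a time. Such a structure therefore has no sparse formula.

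\medskip\noindent$(3)\to(1)$: Let $P$ be the random model. The structures with trivial group-theoretic dcl form an invariant analytic set $A$. Choose a Borel set $B$ disjoint from $A$ with $P(B)>0$, and a sentence $\theta$ that is true on $\sat(B)$ and false on $A$. Conditioning $P$ on $\theta$ gives a random model of $\Sigma\cup\{\theta\}$ with trivial dcl. By Theorem~\ref{thm:AFP}(c) and Corollary~\ref{cor:compact}, $\Sigma\cup\{\theta\}$ has an ergodic model. By Theorem~\ref{thm:AFP}(a) and the choice of $\theta$, this model does not concentrate on an orbit.

\medskip\noindent$(1)\to(2)$: Let $\mu$ be a properly ergodic model of $\Sigma$. Take $F_0$, $\chi(x_0,\dots,x_{n-1})$, and $\Delta$ as in Lemma~\ref{lem:sparse}, and identify $2^\Delta$ with $2^\N$. For an ergodic structure $\rho$, let $m_\rho$ be the law of the $\Delta$-type of $(0,\dots,n-1)$. For $t\in(0,\frac12)$, let $\cE_t$ be the Borel set of ergodic structures $\rho$ with $t\in\Lambda(m_\rho)$. Members of $\cE_t$ are properly ergodic, since $m_\rho$ is purely atomic when $\rho$ concentrates on an orbit.

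We claim that each $\sigma\in\Th(\mu)$ has a model in $\cE_t$. Let $F$ be a countable fragment containing $F_0$ and $\sigma$. Almost every sample $M$ from $\mu$ satisfies $\sigma$, has trivial $F$-dcl, and makes $\chi$ $\Delta$-sparse. Fix such an $M$, and take $\bbM$, $\tau$, and $I$ from Theorem~\ref{thm:borel}. By parts (b) and (c) of that theorem, $\tau$ induces a continuous injection $\prod_{i\in I}X_i\to2^\Delta$. Lemma~\ref{lem:ratio}(b) gives atomless measures $\nu_i$ on $X_i$, for $i\in I$, whose product has an image $m$ with $t\in\Lambda(m)$.

Let $\nu$ be the average of the $\nu_i$ and of an atomless probability measure of full support on $X$. Put $\rho=\mu_{\bbM,\nu}$. A $\nu$-i.i.d.\ sequence is almost surely dense, so $\rho$ is a model of $\sigma$ and $m_\rho=\tau_*\nu^n$. Hence $m\ll m_\rho$, and $\rho\in\cE_t$ by Lemma~\ref{lem:ratio}(a). This proves the claim.

By Corollary~\ref{cor:compact}, $\Sigma$ has a model $\rho_t\in\cE_t$ for every $t$. A Borel set $W$ is $m_\rho$-null exactly when $\Th(\rho)$ says that no injective tuple has its $\Delta$-type in $W$. So $\Th(\rho)$ determines the countable set $\Lambda(m_\rho)$, by Lemma~\ref{lem:ratio}(a). Each theory therefore equals $\Th(\rho_t)$ for only countably many $t$, and continuum-many theories occur. By Theorem~\ref{thm:free}, each is the theory of a random-free properly ergodic structure.

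\medskip\noindent From now on, $\Sigma$ is countable.

\medskip\noindent$(1)\to(4)$: Let $\mu$ be a properly ergodic model, take $F_0$ and $\chi$ as in Lemma~\ref{lem:sparse}, and let $F$ be generated by $F_0\cup\Sigma$. Almost every sample from $\mu$ is as required.

\medskip\noindent$(4)\to(5)$: Apply Theorem~\ref{thm:borel}, with $\Delta$ the set of all formulas of $F$ in the variables of the sparse formula. Fix $i\in I$, and let $V=X_i$. Let $g\colon\bbM|D\to\bbM|D'$ be an isomorphism, and let $a\in D\cap V$. Choose $\bar a,\bar a'\in X^*\cap D^n$ that both have $i$th entry $a$ and have no other entry in common. Since $g$ preserves $\Delta$-types, part (c) shows that $a$ is an entry of both $g(\bar a)$ and $g(\bar a')$. Their only common entry is $g(a)$, so $g(a)=a$.

\medskip\noindent$(5)\to(6)$: By (5), the isomorphism class of $\bbM|D$ determines $D\cap V$. Let $\lambda$ be an atomless probability measure of full support. The set $V$ contains uncountably many disjoint Cantor sets, so there is a continuous injection $h\colon2^\N\to V$ with $\lambda$-null range. Define
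\[
\mu_\nu=\mu_{\bbM,\,(\lambda+h_*\nu)/2}.
\]
This depends on $\nu$ in a Borel way. The sampled set is almost surely dense, so $\mu_\nu$ is a model of $\Sigma$. The sampled set also almost surely meets $V$ and avoids any given countable set, so every orbit is null. If $\nu\sim\nu'$, then $\Th(\mu_\nu)=\Th(\mu_{\nu'})$ by Corollary~\ref{cor:equiv}.

Conversely, let $B\subseteq2^\N$ be Borel. Consider the copies in $\Str$ of the structures $\bbM|D$, for $D$ countable and dense. Those for which $D$ meets $h(B)$, and those for which it does not, form disjoint invariant analytic sets. So some sentence is true on the first and false on the second. This sentence lies in $\Th(\mu_\nu)$ exactly when $\nu(B)>0$. Hence $\Th(\mu_\nu)$ determines the null sets of $\nu$.
\end{proof}

Let $=^+$ be the equivalence relation on $(2^\N)^\N$ of having the same range. Marker \cite{Mar} reduced $=^+$ to isomorphism of the models of any complete first-order theory with uncountably many types. Part (a) below gives this conclusion under a different hypothesis.

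\begin{corollary}\label{cor:complexity}
Suppose that a countable set $\Sigma$ has a properly ergodic model.
\begin{enumerate}[(a)]
\item The relation $=^+$ is Borel reducible to isomorphism of countable models of $\Sigma$.
\item No Borel assignment of countable structures, taken up to isomorphism, classifies the properly ergodic models of $\Sigma$ up to equality of theories.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Use the notation of $(5)\to(6)$. The range of $h$ is closed and $\lambda$-null, so it misses some countable dense set $D_0$. Send $(y_k)_{k\in\N}$ to the substructure of $\bbM$ on $D_0\cup\{h(y_k)\mid k\in\N\}$, enumerated in a Borel way. Two such structures are isomorphic exactly when the sequences have the same range.

(b) Kechris and Sofronidis \cite{KS} proved that measure equivalence on $2^\N$ is not classifiable by countable structures, even on a comeager set. The atomless measures are comeager, so this follows from Theorem~\ref{thm:main}(6).
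\end{proof}

\begin{remark}
By Example~\ref{ex:kal}, neither $\sim$ in Theorem~\ref{thm:main}(6) nor $=^+$ in Corollary~\ref{cor:complexity}(a) can be replaced by a relation of strictly higher Borel complexity. By Example~\ref{ex:cov}, the implication $(3)\to(1)$ fails for some $\Sigma$ of size $\cov$. The implication $(1)\to(2)$ fails when $\Sigma$ is the full theory of a properly ergodic structure.
\end{remark}

\begin{remark}
For theories of arbitrary size, Theorem~\ref{thm:relabel} characterizes the existence of an invariant model, and Theorem~\ref{thm:free} reduces the existence of a properly ergodic model to the random-free case. We do not have a criterion for the latter that is stated in terms of the theory alone. Example~\ref{ex:indep} shows that completeness, trivial dcl, rootedness, and independence of types do not together provide one.
\end{remark}

\end{document}
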